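# THE ORDER OF THE INSTANTON EQUATION IN N=2 SUSY GAUGE THEORY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The instanton series of pure $SU(2)$ Seiberg–Witten theory satisfies Matone's non-linear differential equation, which has second order. We find what replaces this statement in higher rank. For $SU(N)$ we derive a closed non-linear system in the instanton parameter, and we compute the minimal order of an algebraic differential equation for $\langle{\rm tr}\,\phi^2\rangle$, for every $N$ and all distinct vevs. The order is $(N-1)(N+2)/2$, except on finitely many linear subspaces which we classify. It equals two precisely when the vevs are proportional to the zeros of a Chebyshev polynomial, and in that case we write the equation explicitly. For a Seiberg–Witten solution with any simple gauge group of rank $r$, the generic order is $r(r+3)/2$.

---

**1.** The solution of pure $SU(2)$ theory [1] gives the periods $a$, $a_D$ as functions of the modulus $u$, whereas the instanton expansion is a series in $1/a$. Matone [2] carried out the inversion. He showed that $u$ equals ${\cal G}(a)=\pi i({\cal F}-\frac12a\partial_a{\cal F})$ and that, for $\Lambda=1$,
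$$(1-{\cal G}^2)\,{\cal G}''+\tfrac14\,a\,{\cal G}'^3=0.\tag{1}$$

The curves for $SU(N)$ and for the other simple groups were given in [3,4], and the relation between $u$ and ${\cal F}$ was extended in [5]. For $SU(3)$ there are non-linear partial differential equations for ${\cal F}$ [6]. In general rank the instanton coefficients can be generated by theta-function identities [7], by recursive inversion of the periods [8], or by localization and the recursions it obeys [9,10,11]. Reductions to one variable are known on the Chebyshev trajectory [12] and on two loci of $SU(3)$ [13]. Rational differential equations for a different deformation of Toda curves appear in [14]. To our knowledge, the least order of an ordinary differential equation for the instanton series has not been determined in higher rank. This is the problem we solve.

The existence of some equation is expected from the theory of Ramanujan-type systems, where transcendence degrees are known for the full family of abelian varieties [15,16]. The difficulty is the lower bound. Ax–Schanuel theorems [17] give a bound along a curve in moduli space only once one knows which special subvarieties contain it. Moreover, they concern the whole period matrix and not a single function. We have to settle both points.

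Let $\mathfrak t$ be the complex Cartan subalgebra, $r$ the rank, $W$ the Weyl group and $h$ the dual Coxeter number. The bilinear form is normalized by $\sum_{\alpha>0}\alpha\alpha^t=h\mathbf 1$. We call $a\in\mathfrak t$ regular if no $\alpha\cdot a$ vanishes, and we set $q=\Lambda^{2h}$, $D=q\partial_q$. Up to a constant quadratic form, the prepotential is
$$2\pi i{\cal F}=\tfrac12\,a\cdot a\,\log q-\tfrac12\sum_{\alpha>0}(\alpha\cdot a)^2\log(\alpha\cdot a)^2+\sum_{k\ge1}F_k(a)q^k.\tag{2}$$
The $F_k$ are $W$-invariant rational functions, homogeneous of degree $2-2hk$, with poles only on the root hyperplanes, and $F_1\neq0$. Matone's function is
$${\cal G}=\frac{2\pi i}{h}\Big({\cal F}-\tfrac12\,a\cdot\partial{\cal F}\Big)=2\pi i\,D{\cal F}=\tfrac12\,a\cdot a+\sum_{k\geq1}kF_k(a)q^k.\tag{3}$$

By a Seiberg–Witten solution we mean the usual data, with the following properties.

(i) There is an algebraic family of $r$-dimensional polarized abelian varieties over a Zariski open set $B\subset(\mathfrak t/W)\times{\bf C}^*$, with coordinates $u_k,q$. Its first de Rham cohomology bundle $H$, with Gauss–Manin connection $\nabla$, has an algebraic section $\lambda$.

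(ii) The classes $\nabla_{\partial/\partial u_k}\lambda$ form a basis of the holomorphic differentials.

(iii) For regular $a$ and small $q$ there is a holomorphic, weighted homogeneous map $b(a,q)=(u(a,q),q)$. It takes values in $B$ for $q\ne0$, and $u(a,0)$ is the class of $a$. At $b(a,q)$ the periods of $\lambda$ over a symplectic basis are $(a,a_D)$, with $a_D=\partial{\cal F}$, and the quadratic Casimir is $u_2={\cal G}$.

For $SU(N)$ these data come from the curve
$$y+\frac qy=P(x)=\prod_{i=1}^N(x-e_i)=x^N-\sum_{k=2}^Nu_kx^{N-k},\qquad \lambda=x\frac{dy}{y}.\tag{4}$$
In this case (i)–(iii) are established in [18] and [10, §2], and $F_1=\sum_i\prod_{j\neq i}(a_i-a_j)^{-2}$. If $x_i(z)$ is the root of $P(x)=z$ near $e_i$, then
$$a_i=\frac1{2\pi i}\oint_{A_i}\lambda=\frac1\pi\int_0^\pi x_i(2\sqrt q\cos\theta)\,d\theta .\tag{5}$$

The *order* of a series $\varphi(q)$ is the least $n$ for which $q,\varphi,D\varphi,\dots,D^n\varphi$ satisfy a non-zero polynomial relation over ${\bf C}$. It equals the transcendence degree over ${\bf C}(q)$ of the field generated by $\varphi$ and its derivatives. We always differentiate at fixed $a$, and the relation may depend on $a$ in any way. By homogeneity, (1) is an equation of order two in this sense.

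Let $a_1,\dots,a_N$ be distinct complex numbers with zero sum. We define $\nu(a)$ in two cases.

(A) Suppose that the set $\{a_j\}$ is invariant under multiplication by $e^{2\pi i/m}$ for some divisor $m\ge3$ of $N$. Take the largest such $m$, and put $d=N/m$ and $\nu(a)=d(d+1)$.

(B) Otherwise put $\nu(a)=d(d+3)/2$. Here $d$ is given by the first of the following lines which applies for some ordering of the $a_j$, with $\zeta=e^{2\pi i/N}$:
$$d=\begin{cases}1& \text{if } a_j=A\cos\frac{(2j-1)\pi}{2N},\\ 2&\text{if } a_j=A_+\zeta^j+A_-\zeta^{-j},\\ \lfloor N/2\rfloor&\text{if }\{a_j\}=\{-a_j\},\\ N-1&\text{otherwise.}\end{cases}\tag{6}$$

**Theorem 1.** *Fix a regular $a$ in pure $SU(N)$ theory. Every weighted homogeneous polynomial in $q$ and the $u_k(a,q)$ is either a monomial $cq^k$, possibly zero, or a series of order exactly $\nu(a)$. The series ${\cal G}$ vanishes identically in case (A) and has order $\nu(a)$ in case (B).*

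**Theorem 2.** *For a Seiberg–Witten solution with any simple gauge group, ${\cal G}$ satisfies an algebraic differential equation in $q$ of order $r(r+3)/2$ whose coefficients do not depend on $a$. If the numbers $\alpha\cdot\partial F_1(a)/\alpha\cdot a$, $\alpha>0$, are pairwise distinct, then ${\cal G}$ satisfies no equation of lower order. This condition holds on a non-empty Zariski open set.*

In section 2 we derive the closed system for $SU(N)$. In section 3 we attach to $a$ a linear subspace $T\subset\mathfrak t$, and in section 4 we express the order in terms of it. Sections 5 and 6 classify the possible $T$ for $SU(N)$. Section 7 completes the proof and gives the second-order equation.

**2.** Let $Y=y-q/y$, so that $Y^2=P^2-4q$. In this section $'=\partial_x$, and we write $k\simeq l$ if $(k-l)dx/Y$ has zero periods over $A_1,\dots,A_N$.

For small $q$, each polynomial $k$ is equivalent to a unique polynomial $R(k)$ of degree less than $N$. At $q=0$ this is the remainder of $k$ modulo $P$. If $\deg\psi\le N-2$, the form $\psi P\,dx/Y$ has no residue at infinity, so $R(\psi P)$ also has degree at most $N-2$. This defines an $r\times r$ matrix $E$ by
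$$E\psi=R(\psi P),\qquad E|_{q=0}=0 .$$

Conversely, $E$ determines $R$. The polynomials $\psi P$ account for the degrees from $N$ to $2N-2$. Higher degrees are reduced by the relation $\beta'Y^2+\beta PP'\simeq0$, which expresses the exactness of $d(\beta Y)$. Thus the matrix elements of $R$ are polynomials in $q$, $u_k$ and $E$.

At fixed $x$ we have $D\log y=\frac12+(DP-\frac12P)/Y$. The conditions $Da_i=0$ therefore say that $DP\simeq P/2$. Put $p=DP$ and differentiate the relation $\psi P-E\psi\simeq0$, using $D(1/Y)=-(Pp-2q)/Y^3$. The result is
$$(DE)\psi\simeq\frac{k_1P-2qk_2}{Y^2},\qquad k_1=2q\psi+p\,E\psi,\quad k_2=2p\psi+E\psi .$$

We remove the denominator as in the derivation of Picard–Fuchs equations [19]. The polynomials $Y^2$ and $P'$ are coprime, also at $q=0$. Hence $1=\mu Y^2+\chi P'$, where the coefficients of the polynomials $\mu,\chi$ are rational in $q,u_k$ and regular at $q=0$. Exactness of $d(\beta/Y)$ and $d(\beta P/Y)$ gives $\beta PP'/Y^2\simeq\beta'$ and $4q\beta P'/Y^2\simeq\beta'P$. We obtain the closed system
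$$DP=\tfrac12E1,\qquad (DE)\psi=R\Big(\mu\,(k_1P-2qk_2)+(\chi k_1)'-\tfrac12P(\chi k_2)'\Big).\tag{7}$$

For $q=0$ and $E=0$ the operator $R$ kills all multiples of $P$. Every term in $DE$ therefore contains a factor $q$ or two factors of $E$. Expand $E=\sum_{n\geq1} E_nq^n$ and $P=\sum_{n\geq0} P_nq^n$. Then (7) expresses $nE_n$ through coefficients of lower index, and gives $nP_n=\frac12E_n1$. Starting from $P_0=\prod(x-a_i)$, this recursion determines all the instanton contributions.

For $N=2$ we have $P=x^2-u$ and $E=-2Du$, and (7) becomes
$$2(u^2-4q)D^2u=qu-6q\,Du+3u(Du)^2-2(Du)^3 .$$
Since $a\partial_au=2u-4Du$, this is (1) at $4q=1$.

**3.** We return to an arbitrary simple group and fix a regular $a$. Let $U=\mathfrak t\oplus\mathfrak t={\bf C}^2\otimes\mathfrak t$, and let $\Pi_b:H_b\to U$ be the multivalued period isomorphism. It sends $\lambda$ to $(a,a_D)$, and the holomorphic differentials to the graph of $\tau=\partial^2{\cal F}$.

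Let $Z\subset B$ be the Zariski closure of the curve $b(a,\cdot)$ and $Z^\circ$ its smooth locus. Let $\Gamma\subset Sp(U)$ be the monodromy group over $Z^\circ$ and $\bar\Gamma$ its Zariski closure. We use three standard facts.

- The connection $\nabla$ has regular singularities, so its differential Galois group is $\bar\Gamma$ [20]. That is, the frames $k\Pi_b$, with $k\in\bar\Gamma$ and $b\in Z^\circ$, form an algebraic subvariety of the frame bundle.
- The identity component of $\bar\Gamma$ is semisimple [21, 4.2.9].
- If a flat endomorphism of $H|_{Z^\circ}$ is invariant under a subgroup of finite index in $\Gamma$, then its Hodge components are flat and invariant under that subgroup. This is the theorem of the fixed part [21, 4.1.2].

Consider the bundle of frames $(b,M)$, where $M:H_b\to U$ is an isomorphism. Locally put $g=M\Pi_b^{-1}$. The form
$$\Omega=dg\,g^{-1}=(\nabla M)M^{-1}$$
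is algebraic and satisfies $d\Omega=\Omega\wedge\Omega$. Define a rational vector field $v$ by
$$v(q)=q,\qquad \Omega(v)=0,\qquad M\nabla_v\lambda\in0\oplus\mathfrak t .\tag{8}$$
By (ii), these conditions have a unique solution wherever $M$ maps the holomorphic differentials to a complement of $0\oplus\mathfrak t$.

The curve $\gamma=(b(a,q),\Pi)$, parametrized by $\log q$, is an integral curve of $v$. Its Zariski closure $V$ is irreducible, $v$ is tangent to it, and on $V$ we have
$$M\lambda\in\{a\}\oplus\mathfrak t .\tag{9}$$

We first identify the image of $\Omega$ on $V$, following the method of [17]. The Lie derivative $L_v\Omega$ vanishes, so the subspace $\Omega(T_xV)$ is constant along $\gamma$ at generic points. It depends rationally on $x$, and $\gamma$ is Zariski dense. Hence it is a fixed subspace $\mathfrak g$ on a smooth Zariski open set $V^\circ\subset V$. We shrink $V^\circ$ so that it lies over $Z^\circ$ and in the locus where (8) has a unique solution. The structure equation shows that $\mathfrak g$ is a Lie algebra. Let $G$ be the corresponding connected Lie group, and take as base point $x_0=\gamma(q_0)\in V^\circ$.

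Since $g(x_0)=1$, every continuation of $g$ in $V^\circ$ takes values in $G$. Thus $G$ contains the monodromy of the loops in $V^\circ$. This is a subgroup of finite index in $\Gamma$, because $V^\circ\to Z^\circ$ is dominant. By the first fact, $g$ also takes values in $\bar\Gamma$. So $\mathfrak g$ lies in ${\rm Lie}\,\bar\Gamma$ and is normalized by a subgroup of finite index in $\Gamma$, which makes it an ideal. By the second fact $G$ is then algebraic. It follows that *$G$ is the identity component of $\bar\Gamma$.* In particular, $\mathfrak g$ contains the logarithm of every unipotent element of $\Gamma$.

A loop around $q=0$ sends $\tau$ to $\tau+\mathbf 1$. Hence $\mathfrak g$ contains $n=\left(\begin{smallmatrix}0&0\\ \mathbf 1&0\end{smallmatrix}\right)$. By the Jacobson–Morozov theorem, $n$ belongs to an $\mathfrak{sl}_2$-triple in $\mathfrak g$. By Kostant's theorem, any two such triples in $\mathfrak{sp}(U)$ are conjugate under $\exp(\ker{\rm ad}\,n\cap{\rm im}\,{\rm ad}\,n)$ [22, §§3.3–3.4]. This group consists of the shifts $a_D\to a_D+\tau_0a$ with $\tau_0$ symmetric. They change ${\cal F}$ by a quadratic form and do not affect ${\cal G}$, (8) or (9).

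We may therefore assume that $\mathfrak g\supset\mathfrak{sl}_2\otimes\mathbf 1$. Decomposing under this subalgebra gives
$$\mathfrak g=(\mathfrak{sl}_2\otimes J)\oplus(1\otimes K),$$
where $J\ni\mathbf 1$ is a space of symmetric operators on $\mathfrak t$ and $K$ is a space of antisymmetric ones. Closure under brackets shows that $J$ is closed under anticommutators, that $[J,J]\subset K$, and that $[K,J]\subset J$. With $\mathfrak s=J\oplus K$, the elements of $\mathfrak g$ are
$$\Xi=\begin{pmatrix}S&X\\X'&-S^t\end{pmatrix},\qquad S\in\mathfrak s,\quad X,X'\in J.\tag{10}$$

The Lie algebra $\mathfrak s$ is algebraic, as it comes from the block-diagonal subgroup of $G$. Let $O$ be the set of regular points in the orbit of $a$ under the corresponding connected group. It is a smooth irreducible variety.

The map $(g,q)$ from $V$ to $G\times{\bf C}$ is a submersion at $x_0$. At a nearby point where $g$ is block diagonal with upper block $g_1$, condition (9) gives $b=b(g_1^{-1}a,q)$. By analytic continuation,
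$$b(a',q)\in Z\qquad\text{for all }a'\in O\text{ and small }q\neq0.\tag{11}$$

Let $a'$ describe a loop in $O$ along which $\alpha\cdot a'$ winds $w_\alpha$ times around zero. After a small deformation, the corresponding loop $b(a',q)$ lies in $Z^\circ$. By (2) its monodromy is $\tau\to\tau-2\sum w_\alpha\alpha\alpha^t$, so $\sum w_\alpha\alpha\alpha^t\in J$.

Modulo $J$, the form $\sum\alpha\alpha^t\,d\log(\alpha\cdot a')$ thus has no periods on $O$. On a smooth compactification it has at most logarithmic poles, and their residues are periods. It is therefore holomorphic and exact, and so it vanishes. This proves that
$$C_{a'}(t)\equiv\sum_{\alpha>0}\frac{\alpha\cdot t}{\alpha\cdot a'}\,\alpha\alpha^t\in J\qquad\text{for }a'\in O,\ t\in\mathfrak sa'.\tag{12}$$

Now $C_a(t)a=ht$, so (12) gives $\mathfrak sa\subset Ja$. We define
$$T=Ja=\mathfrak sa,\qquad d=\dim T .$$
For $X,X'\in J$ we have $2XX'a=\{X,X'\}a+[X,X']a\in T$, so $J$ preserves $T$. For $S\in K$ we then have $SXa=[S,X]a+XSa\in T$. Hence $T$ is invariant under $\mathfrak s$, and *$O$ is an open subset of the linear space $T$.*

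Group the positive roots into classes $\delta$, placing two roots in the same class when their restrictions to $T$ are proportional. Reciprocals of pairwise non-proportional linear forms are linearly independent, so (12) implies
$$L_\delta\equiv\sum_{\alpha\in\delta}\alpha\alpha^t\in J.\tag{13}$$

Finally we bring in the instanton terms. The subspace $T\oplus T$ is a $\mathfrak g$-submodule of $U$, so there is an equivariant projection onto it. By the third fact its Hodge components commute with $\mathfrak g$, and thus have the form $1\otimes\kappa$. A component of type $(1,-1)$ or $(-1,1)$ kills either the holomorphic or the antiholomorphic differentials. Each of these spaces projects onto the first summand of $U$, so such a component is zero. The projection therefore preserves the graph of $\tau$. This means that $\tau T\subset T$ at the points (11) near $b(a,q_0)$.

Applying $D$ and expanding in $q$, we see that $\partial^2F_k(a')$ preserves $T$. Euler's identity gives $\partial^2F_k(a')\,a'=(1-2hk)\partial F_k(a')$, and (3) gives $a_D=\tau a+\frac h{\pi i}\partial{\cal G}$. We conclude that
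$$\partial F_k(a')\in T\ \text{ for all regular }a'\in T,\qquad\quad a_D(a,q)\in T.\tag{14}$$

**4.** Let $f$ be a weighted homogeneous polynomial in $u_k,q$, and put $\varphi(q)=f(b(a,q))$. Let $J_T\subset{\rm End}\,T$ be the restriction of $J$ to $T$. We will show the following.

*Suppose that $J_T={\rm End}\,T$, or that $T$ is stable under complex conjugation and $J_T$ consists of all symmetric operators on $T$. Then $\varphi$ is a monomial, or*
$${\rm ord}\,\varphi=\dim T+\dim J_T.\tag{15}$$

Differentiating (9) shows that a tangent vector to $V^\circ$ with $dq=\Omega=0$ satisfies the homogeneous version of (8), and so vanishes. Hence $(g,q)$ are local coordinates on $V^\circ$, and in these coordinates $v=D$. The point $b$ with coordinates $(g,q)$ is the locally unique solution, at the given $q$, of $g\Pi_b\lambda\in\{a\}\oplus\mathfrak t$.

The rational functions $f_j=v^jf$ restrict to $D^j\varphi$ on $\gamma$. Since $\gamma$ is dense in $V$, the differentials $dq,df_0,df_1,\dots$ have generic rank $1+{\rm ord}\,\varphi$ on $V$. Their common kernel is an integrable distribution, and it is invariant under the flow of $v$. As before, its image under $\Omega$ is generically a fixed subspace $\mathfrak k\subset\mathfrak g$. Integrability makes $\mathfrak k$ a subalgebra, and
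$${\rm ord}\,\varphi=\dim\mathfrak g/\mathfrak k .$$
Choose $x_0$ generic on $\gamma$. Then $\Xi\in\mathfrak k$ precisely when the variation $g=e^{s\Xi}$ leaves the function $\varphi$ unchanged to first order in $s$.

Let $\mathfrak k_0$ consist of the elements (10) with $Sa=0$ and $X|_T=0$. For these, $e^{s\Xi}$ preserves $\{a\}\oplus T$. By (14) this affine space contains $(a,a_D)$, so the variation does not move $b(a,q)$ at all. Thus $\mathfrak k_0\subset\mathfrak k$. The map $\Xi\mapsto(Sa,X|_T)$ identifies $\mathfrak g/\mathfrak k_0$ with $T\oplus J_T$, and (15) holds if $\mathfrak k=\mathfrak k_0$.

Suppose instead that some $\Xi\in\mathfrak k$ lies outside $\mathfrak k_0$. If $X|_T\ne0$, we bracket $\Xi$ with $\left(\begin{smallmatrix}0&0\\X''&0\end{smallmatrix}\right)\in\mathfrak k_0$. The result has image $(XX''a,0)$, which is non-zero for some $X''\in J$ because $Ja=T$. So in every case $\mathfrak k/\mathfrak k_0$ contains some $(t,0)$ with $t\neq0$.

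Under either hypothesis $J_T+[J_T,J_T]={\rm End}\,T$, so $\mathfrak s$ restricts onto ${\rm End}\,T$. If $t$ is not proportional to $a$, choose $S'\in\mathfrak s$ with $S'a=0$ and $S't=a$. Bracketing with ${\rm diag}(S',-S'^t)\in\mathfrak k_0$ then produces $(a,0)$. It follows that ${\rm diag}(\mathbf 1,-\mathbf 1)\in\mathfrak k$. This element rescales $a$, so $a\cdot\partial_af(b(a,q))=0$ for all $q$. By homogeneity $2hD\varphi=(\deg f)\varphi$, and $\varphi$ is a monomial. This proves the claim.

For $\varphi={\cal G}$ the last equation reads $hD{\cal G}={\cal G}$, which forces ${\cal G}=0$. In that case $u_2$ vanishes on $Z$, and (11) shows that $t\cdot t=0$ on $T$. So the monomial alternative does not occur for ${\cal G}$ when $T$ is stable under conjugation.

We can now prove Theorem 2. The field $v$ descends, through $M\mapsto M^{-1}(0\oplus\mathfrak t)$, to the bundle of Lagrangian subspaces of $H$. This is an irreducible variety of dimension $1+r+r(r+1)/2$. On it the functions $q$ and $v^ju_2$, $0\leq j\le r(r+3)/2$, must be algebraically dependent. They are regular along every curve $\gamma$, so the same relation holds for all $a$.

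Next, $T$ contains both $a$ and $\partial F_1(a)$. Two roots in one class therefore give the same ratio $\alpha\cdot\partial F_1(a)/\alpha\cdot a$. If the ratios are distinct, (13) shows that $J$ contains every $\alpha\alpha^t$. These operators span the symmetric operators. Indeed, the sum of the simple roots along a path in the Dynkin diagram is a root, and induction on the length of the path produces every $\alpha_i\alpha_j^t+\alpha_j\alpha_i^t$. Thus $T=\mathfrak t$, and (15) gives ${\rm ord}\,{\cal G}=r(r+3)/2$.

It remains to show that the ratios for two roots $\alpha\neq\beta$ cannot agree identically. If they did, $F_1$ would be invariant under rotations in the plane of $\alpha$ and $\beta$. Since $F_1$ has negative degree, its polar set is a non-empty $W$-invariant union of root hyperplanes. Each of them would be preserved by these rotations, so their real normals would all be orthogonal to $\alpha$. This is impossible, because a $W$-orbit of roots spans $\mathfrak t$. Theorem 2 is proved.

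**5.** From now on the group is $SU(N)$. We show that, up to a permutation of the coordinates, $T$ is either $\mathfrak t$ or one of the subspaces
$$\begin{aligned}\mathfrak t_m&=\{(\omega^jz_s)_{\,j\,{\rm mod}\,m,\ 1\le s\le d}\},&&\omega=e^{2\pi i/m},\ N=md,\ m\geq2,\\ \mathfrak t_{\rm pl}&=\{(A_+\zeta^j+A_-\zeta^{-j})_j\},&&N\ge3,\\ \mathfrak t_{\rm ch}&=\{(A\cos\phi_j)_j\},&&\phi_j=(\tfrac\pi2+2\pi j)/N .\end{aligned}\tag{16}$$
For odd $N$ we also include $\mathfrak t_2$, defined with one additional zero entry. The numbers $\cos\phi_j$ are the Chebyshev zeros of (6) in a different order. The spaces $\mathfrak t_{\rm pl}$ and, for even $N$, $\mathfrak t_2$ are familiar from the foldings which produce Frobenius submanifolds [23]. What we need is that the list is complete. In this section we assume $d\geq2$.

Give ${\bf C}^N$ its Hermitian product, and let $\xi_i\in T$ be the orthogonal projection of the $i$-th basis vector. Then $t_i=\langle t,\xi_i\rangle$ for $t\in T$. The $N$ points $\xi_i$ are distinct, span $T$ and sum to zero. The classes $\delta$ are the complex directions of the differences $\xi_i-\xi_j$.

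The operator $L_\delta$ is Hermitian and non-negative, and by (13) it preserves $T$. Its kernel in $T$ is $\delta^\perp$. Hence $L_\delta|_T=k_\delta\,p_\delta$, where $k_\delta>0$ and $p_\delta$ is the orthogonal projector on $\delta$. Since $L_\delta$ commutes with the projection onto $T$, applying it to a basis vector gives
$$k_\delta\,p_\delta\xi_i=\sum_{j:\ \xi_i-\xi_j\in\delta}(\xi_i-\xi_j).\tag{17}$$
Taking sums and differences of (17) along a line, we find the following property.

$(*)$ *A line of direction $\delta$ which meets the configuration contains either one point or $k_\delta$ points. In both cases their centroid is orthogonal to $\delta$.*

Suppose that $n$ of the points lie in, and span, an affine subspace of dimension $d'$ containing no others. Summing (17) over the directions they determine gives $\sum k_\delta p_\delta=n\mathbf 1$ on their differences. Taking the trace,
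$$\sum_\delta k_\delta=nd'.\tag{18}$$

Assume first that all $k_\delta=2$. By $(*)$, the reflections $1-2p_\delta$ permute the points transitively. (In three real dimensions this situation is Problem 1 of the 1999 International Mathematical Olympiad.) Since $\xi_i+\xi_j\perp\xi_i-\xi_j$, all the products $\langle\xi_i,\xi_j\rangle$ are real. We thus have an orbit of a finite real reflection group of rank $d$.

This group is irreducible. Otherwise the orbit would be a product, and some difference of two points would not be parallel to a root. Every reflection moves some point, so its direction is one of the $\delta$. By (18) there are $Nd/2$ reflections, and the Coxeter number equals the size $N$ of the orbit.

For $D_d$ $(d\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ the smallest non-zero orbits have $2d,27,56,240,24,12,120$ points. These exceed the Coxeter numbers $2d-2,12,18,30,12,10,30$. There remain the simplex of $A_d$, the cross-polytope of $B_d$ and the regular $N$-gon. They give $T=\mathfrak t$, $\mathfrak t_2$ and $\mathfrak t_{\rm pl}$.

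Assume now that some line $\ell$ contains at least three points. Consider a plane spanned by $\ell$ and one more point. Let it contain $n$ points, which determine $s$ directions, and let $o$ be its point nearest to the origin. By (18), $\sum(k_\delta-1)=2n-s$.

For a point $\xi\neq o$ of this planar configuration, the sum of $k_\delta-1$ over the directions in which $\xi$ is not alone on its line is $n-1$. If these were all the directions, we would have both $s=n+1$ and $s\leq n-1$. So $\xi$ is alone in some direction. By $(*)$ this can only be the direction $\delta(\xi)$ orthogonal to $\xi-o$. It follows that
$$k_{\delta(\xi)}=n+2-s\equiv\kappa,\qquad\sum_\delta(k_\delta-2)=2(\kappa-2).$$

The presence of $\ell$ gives $\kappa\ge3$. At least two directions occur as $\delta(\xi)$, since the points are not collinear. Hence exactly two occur, say $\delta_1$ and $\delta_2$, and all other directions have $k_\delta=2$. All the points lie on the two lines $o+\delta_i^\perp$, and no other line can contain three of them. These two lines must therefore have the directions $\delta_2$ and $\delta_1$. So they are orthogonal, each contains $\kappa$ points, and one of them is $\ell$.

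Take one point different from $o$ on each of the two lines. By $(*)$, a reflection fixing $o$ exchanges these points and preserves the planar configuration, so it exchanges the two lines. Products of two such reflections act on $\ell$ by rotations about $o$, transitively on its points other than $o$. Thus the two lines carry congruent regular $m$-gons centred at $o$, possibly together with $o$ itself.

In particular $o$ is the centroid of the points of $\ell$, and does not depend on the plane. Every point therefore lies on a line through $o$ carrying such a polygon. The same analysis shows that any two of these lines are orthogonal, and $\sum\xi_i=0$ gives $o=0$. So $T$ consists of the vectors $(\omega^jz_s)$, possibly with an additional zero entry.

We must exclude the zero entry when $m\ge3$. In that case $N=md+1$, and a permutation $\varpi$ of the coordinates acts on $T$ as multiplication by $\omega$. Symmetry and homogeneity give, for $t\in T$,
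$$\varpi\,\partial F_1(t)=\partial F_1(\omega t)=\omega^{1-2N}\partial F_1(t)=\omega^{-1}\partial F_1(t).$$
Since $\omega\neq\omega^{-1}$, (14) forces $\partial F_1=0$ on $T$, and hence $F_1=0$ on $T$. But the formula for $F_1$ gives $F_1\sim(1+\frac1m)\prod_sz_s^{-2m}$ as $z_1\to0$. This contradiction establishes the list for $d\ge2$.

**6.** For $d=1$ condition (13) is empty, and we use the curve instead. By (14), $a_D=\beta(q)a$, with $2\pi iD\beta=1+O(q)$. All periods of $\lambda$ are therefore killed by $D^2-\epsilon D$, where $\epsilon=D^2\beta/D\beta=O(q)$.

Rescale $x$ by $q^{1/2N}$, so that the curve becomes $P(x)=2\cosh\theta$, with $P$ monic, $Y=2\sinh\theta$ and $\lambda=x\,d\theta$. In the operator, $D$ is replaced by $D+1/2N$, which produces a non-zero constant term $1/4N^2+O(q)$. In a suitable local variable $\sigma(q)$ the periods are then killed by $\partial_\sigma^2+c(\sigma)\partial_\sigma+N^{-2}$. We work in a disc where the multiplicities of the critical points of $P$ are constant.

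Regard $x$ as a function of $\theta$ and $\sigma$. The form $(x_{\sigma\sigma}+cx_\sigma+N^{-2}x)d\theta$ has no periods on the punctured curve. It is thus the differential of a meromorphic function $\eta$, which we take odd under $\theta\to-\theta$.

Near a critical point $x_j$ of $P$, of local degree $m_j\geq2$, we have
$$x=x_j+A_j(\sigma)(\theta-\theta_j)^{1/m_j}+\dots,\qquad \frac{P^{(m_j)}(x_j)}{m_j!}A_j^{m_j}=2\sinh\theta_j.\tag{19}$$
There $\eta$ has a pole of order at most $m_j-1$, and it has no other poles at finite $x$. At infinity $x=e^{\theta/N}+O(e^{-\theta/N})$, so $\eta\sim x/N$. The even function $\eta P'/Y$ is therefore rational in $x$, has no poles and tends to $1$. Hence $\eta=Y/P'=x_\theta$, and $x$ satisfies a wave equation
$$x_{\sigma\sigma}+c\,x_\sigma+N^{-2}x=x_{\theta\theta}.\tag{20}$$

Insert (19) in (20). The most singular term gives $(d\theta_j/d\sigma)^2=1$. Using $\theta\to-\theta$, we may take $\theta_j=\sigma+k_j$ with constant $k_j$. In the variables $\sigma$ and $z=\theta-\theta_j$, the coefficient of $z^{1/m_j-1}$ then gives $2\,dA_j/d\sigma+cA_j=0$. So all the ratios $A_j/A_1$ are constant.

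The map from monic polynomials with vanishing sum of roots to their critical values is finite [24]. Here the critical values are $2\cosh(\sigma+k_j)$. We can therefore continue $P$ and its critical points along a path ending at $\sigma=-k_1$, and they have finite limits.

No other critical point merges with $x_1$ in this limit. Any point that did would have limiting critical value $2$, hence $k_j\equiv k_1$ modulo $2\pi i$, and hence the same critical value as $x_1$ for all $\sigma$. The local degree $m_*$ at the limit point would then satisfy both $m_*-1=\sum(m_j-1)$ and $m_*\geq\sum m_j$, the sums being over the merging points. This allows only one term.

By (19) it follows that $A_1\to0$. Then every $A_j\to0$, and (19) gives $\sinh(k_j-k_1)=0$. All the critical values are thus $\pm C$, where $C=2\cosh(\sigma+k_1)$.

The polynomial $Q(w)=P(C^{1/N}w)/C$ has critical values in $\{\pm1\}$. By finiteness it does not depend on $\sigma$. We have $x=C^{1/N}w(t)$, where $t=2\cosh\theta/C$ and $w(t)$ is any branch of $Q^{-1}$. Since $t_\theta^2-t_\sigma^2=4(t^2-1)/C^2$, equation (20) at a fixed $\sigma$ becomes
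$$(1-t^2)w''+c_1t\,w'+c_0w=0\tag{21}$$
with constant $c_0,c_1$. The exponents at both $t=1$ and $t=-1$ are $0$ and $1+c_1/2$. So all critical points of $Q$ have the same local degree $m$, given by $1/m=1+c_1/2$.

If there is only one critical point, then $Q=w^N\pm1$. Suppose that there are at least two and that $m\ge3$. The tree $Q^{-1}([-1,1])$ has vertices of valence $1$ or $m$, and at least two of its inner vertices are adjacent to $m-1$ leaves. Choose such a vertex $w_*\neq0$. Two of the edges joining it to leaves give distinct solutions of (21) on $(-1,1)$. They are holomorphic at the same endpoint, and so are proportional. But both tend to $w_*\ne0$ at the other endpoint, so they are equal. This is a contradiction.

Hence $m=2$, and $(Q^2-1)/Q'^2$ is a quadratic polynomial. This is the differential equation of the Chebyshev polynomial, up to an affine change of variable. Finally, the roots of $P$ are proportional to those of $Q$. Undoing the rescaling and letting $q\to0$, we see that the same is true of $a$. Thus $T=\mathfrak t_N$ or $T=\mathfrak t_{\rm ch}$, and the list (16) is complete.

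**7.** To determine $T$ from $a$ we need the converse: *if $a$ lies in a space $T'$ of the list (16), then $T$ is contained in a permuted copy of $T'$.* We first check that the map $e\mapsto a$ of (5) sends $T'$ to itself.

For $\mathfrak t_m$ with $m\mid N$, the polynomial $P-z$ is a polynomial in $x^m$, so its root vector stays in $\mathfrak t_m$. For $\mathfrak t_2$ with $N$ odd, $P$ is odd, and we use the symmetry $z\to-z$ of the integral (5).

For $\mathfrak t_{\rm pl}$ we have $P={\cal D}_N(x,A_+A_-)-A_+^N-A_-^N$, where the Dickson polynomial is defined by ${\cal D}_N(w+\rho/w,\rho)=w^N+(\rho/w)^N$. Regularity implies $A_+^N\neq A_-^N$. We can therefore vary the constant term at fixed $A_+A_-$, and the roots of $P-z$ stay in $\mathfrak t_{\rm pl}$.

For $\mathfrak t_{\rm ch}$ write $e_j=2\sqrt\rho\cos\phi_j$. Then $x_j(z)=2\sqrt\rho\cos(\phi_j+\psi/N)$, where $z=-2\rho^{N/2}\sin\psi$. The part which is odd in $\psi$ drops out of (5). Using $\cos(\psi/N)={}_2F_1(\frac1{2N},-\frac1{2N};\frac12;\sin^2\psi)$, we find
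$$a_j=2\hat a\cos\phi_j,\qquad \hat a=\sqrt\rho\ {}_2F_1\Big(\frac1{2N},-\frac1{2N};1;\frac q{\rho^N}\Big).\tag{22}$$
This is the trajectory of [12].

In each case the map is close to the identity, so its inverse also preserves $T'$. Thus $u(a,q)$ stays in the closed image of $T'$ in $\mathfrak t/W$, and so does the projection of $Z$. Letting $q\to0$ in (11) proves the converse.

In case (A), $T$ lies in a copy of $\mathfrak t_m$, on which $t\cdot t=0$. The only spaces in the list with this property are the $\mathfrak t_{m'}$ with $m'\geq3$. Maximality of $m$ gives $m'\le m$, and comparison of dimensions gives $m'\geq m$. So $T=\mathfrak t_m$. Since $e\in\mathfrak t_m$, we have ${\cal G}=\frac12\,e\cdot e=0$. In a suitable orthonormal basis $\varepsilon_s$ of $T$, the directions $\delta$ are $\varepsilon_s$ and $\varepsilon_s-\omega^j\varepsilon_{s'}$. For $m\ge3$ their projectors span ${\rm End}\,T$. By (13) and (15) the order is $d+d^2$.

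In case (B), $T$ is one of $\mathfrak t_{\rm ch},\mathfrak t_{\rm pl},\mathfrak t_2,\mathfrak t$, and has the least dimension among the copies of these which contain $a$. This dimension is given by (6). All four spaces are stable under conjugation, and the projectors $p_\delta$ span their symmetric operators. For $\mathfrak t$ and $\mathfrak t_2$ this follows from the argument on root systems in section 4. For $\mathfrak t_{\rm pl}$ any three directions suffice, and for $\mathfrak t_{\rm ch}$ there is nothing to check. By (15) the order is $d+d(d+1)/2$, and we have seen that the monomial alternative does not occur for ${\cal G}$. Theorem 1 is proved.

The proof has two further consequences. First, $u_2(a,q),\dots,u_N(a,q)$ are algebraically independent over ${\bf C}(q)$ exactly when $T=\mathfrak t$. Indeed (11) gives $Z=B$ in this case, while otherwise $Z$ lies over the image of $T$.

Second, none of the non-monomial series in Theorem 1 satisfies a linear differential equation over ${\bf C}(q)$. Such an equation would hold on $V$, and hence for all the rescaled functions $\varphi(e^sq)$ with $s$ small. These span an infinite-dimensional space, because a series of positive order is not a polynomial. So (7) cannot be replaced by a linear recursion of finite length with coefficients polynomial in the instanton number.

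Finally, Theorem 1 shows that ${\cal G}$ has order two only on the Chebyshev lines. There ${\cal G}=N\rho$, and the hypergeometric equation for (22) is $(\rho^N-q)\partial_\rho^2\hat a+\frac14\rho^{N-2}\hat a=0$. Exchanging the dependent and independent variables as in [2], we obtain
$$(q-\rho^N)\,\rho''+\tfrac14\,\hat a\,\rho^{N-2}\rho'^3=0,\qquad '=\partial_{\hat a}.\tag{23}$$
Its instanton expansion begins
$$\rho=\hat a^2+\frac1{2N^2}\frac q{\hat a^{2N-2}}+\frac{4N^2-8N+5}{32N^4}\frac{q^2}{\hat a^{4N-2}}+\dots$$
For $N=2$, $q=1$ and $\hat a^2=a^2/2$, equation (23) is (1), and the coefficients are the values $\frac12,\frac14,\frac5{64}$ found in [2].

**References**

[1] N. Seiberg and E. Witten, Nucl. Phys. B426 (1994) 19.

[2] M. Matone, Phys. Lett. B357 (1995) 342, hep-th/9506102.

[3] P.C. Argyres and A.E. Faraggi, Phys. Rev. Lett. 74 (1995) 3931; A. Klemm, W. Lerche, S. Yankielowicz and S. Theisen, Phys. Lett. B344 (1995) 169.

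[4] E. Martinec and N. Warner, Nucl. Phys. B459 (1996) 97.

[5] J. Sonnenschein, S. Theisen and S. Yankielowicz, Phys. Lett. B367 (1996) 145; T. Eguchi and S.-K. Yang, hep-th/9510183.

[6] G. Bonelli and M. Matone, hep-th/9605090.

[7] J.D. Edelstein, M. Mariño and J. Mas, Nucl. Phys. B541 (1999) 671.

[8] G. Chan and E. D'Hoker, hep-th/9906193.

[9] N. Nekrasov, hep-th/0206161.

[10] H. Nakajima and K. Yoshioka, *Lectures on instanton counting*, math/0311058.

[11] E. Sysoeva and A. Bykov, arXiv:2209.14949.

[12] M.R. Douglas and S.H. Shenker, hep-th/9503163.

[13] J. Aspman, E. Furrer and J. Manschot, arXiv:2010.06598.

[14] V. Dragović and V. Shramchenko, arXiv:2512.21441.

[15] D. Bertrand and W. Zudilin, J. Reine Angew. Math. 554 (2003) 47.

[16] H. Movasati, arXiv:0806.3926; T.J. Fonseca, arXiv:1807.11044.

[17] D. Blázquez-Sanz, G. Casale, J. Freitag and J. Nagloo, *A differential approach to Ax–Schanuel, I*, arXiv:2102.03384.

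[18] E. D'Hoker, I.M. Krichever and D.H. Phong, hep-th/9609041.

[19] A. Klemm, W. Lerche and S. Theisen, hep-th/9505150.

[20] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970; see also [17, §2].

[21] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971) 5.

[22] D.H. Collingwood and W.M. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[23] I.A.B. Strachan, *Frobenius submanifolds*, math/9912081.

[24] E. Looijenga, Invent. Math. 23 (1974) 105.
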